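\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,bm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\W}{\mathcal{W}}

\begin{document}

\title{\bf The exact BSFT action\\ from cubic open string field theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a cohomomorphism, in closed form, that turns the action of cubic open bosonic string field theory into the action of boundary string field theory (BSFT). The two actions are equal off shell and without gauge fixing. With a short-distance cutoff, the equality holds to all orders for boundary operators of any level and any ghost structure. For tachyon profiles of conformal weight below $1/2$, we remove the cutoff and prove convergence at arbitrarily large couplings. The cubic action then equals $Z-\beta\cdot\partial Z$, where $Z$ is the actual disk partition function and $\beta$ is the actual beta function.
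\end{abstract}

\tableofcontents

\section{Introduction}

Homotopy algebras provide a common language for open string field theories \cite{GZ,Kajiura}. An action is encoded in a cyclic $A_\infty$ algebra, and a field redefinition in a cohomomorphism. The cubic theory \cite{Witten86} is the simplest example. Boundary string field theory (BSFT) \cite{Witten92a,Witten92b,LiWitten,Shat93a,Shat93b} is defined instead through correlation functions on a disk with a boundary interaction. It gives the exact tachyon potential \cite{GS,KMM}, but its off-shell relation to the cubic theory has been known only in part.

The normalizations of the two actions were matched in \cite{GhoshalSen}, and their tachyon sectors were related at low orders in \cite{Coletti,CST}. Chiaffrino and Sachs showed that BSFT restricted to on-shell perturbations gives the minimal model of open string field theory \cite{CS}. Boundary renormalization group flows were used to build candidate solutions of the cubic theory in \cite{Ellwood,BMT}, and their energy was related to the disk partition functions at the two ends of the flow \cite{BMT,EM}.

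The closest work is that of Totsuka-Yoshinaka \cite{TY}. There, a cohomomorphism brings a gauge-fixed Maurer--Cartan action to a \emph{BSFT-like} form, in which a sum of off-shell amplitudes stands in for the partition function. That construction is perturbative. Whether one can reach the BSFT action itself in this way was left open.

In this paper we show that one can, starting from the cubic action $S$ and using a different cohomomorphism. Let $S_t[\Psi]$ be the BSFT action on a disk of circumference $t$, and let $Z_0$ be the undeformed partition function. We obtain two identities:
\begin{align}
Z_0+S[\Phi_z(\Psi)]&=z^2\int_0^\infty \dd t\,t\,e^{-zt}\,S_t[\Psi]\,,\label{main1}\\
Z_0+S[\Phi(\Psi)]&=S_t[\Psi]\,.\label{main2}
\end{align}
In the first, $\Phi_z$ is an $A_\infty$ automorphism of the cubic theory depending on a parameter $z>0$. This map is known as a way of generating solutions \cite{KM,KOS,Maccaferri}. What is new is the evaluation of the action and the symplectic form on its image off shell. The second identity is our main result. The field $\Phi$, given in \eqref{Phi}, differs from $\Phi_z$ by one explicit term, which removes the average over $t$.

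The paper is organized as follows. Section \ref{sec:cubic} fixes our conventions for the cubic theory. Section \ref{sec:BSFT} writes the definition of BSFT in the star algebra. In section \ref{sec:main} we prove \eqref{main1} and \eqref{main2}, compare with the BSFT-like action, and treat finite couplings. Section \ref{sec:conclusion} summarizes the results and their limits.

\section{The $A_\infty$ algebra of the cubic theory}\label{sec:cubic}

We write star products by juxtaposition. The BRST operator $Q$ is a nilpotent odd derivation, and $\Tr QA=0$. The trace is non-zero only at ghost number three, so cyclic permutations inside it produce no signs. For $\Phi$ of ghost number one,
\begin{align}
S[\Phi]=\Tr\Big[\frac12\Phi Q\Phi+\frac13\Phi^3\Big]\,,\qquad
\delta S=\Tr\big[\delta\Phi\,(Q\Phi+\Phi^2)\big]\,.
\end{align}
Up to normalization, this is the Maurer--Cartan action for
\begin{align}
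M_1(A)=QA\,,\qquad M_2(A,A')=(-1)^{\deg A}AA'\,,
\end{align}
where the degree is the ghost number plus one. We denote the corresponding coderivation on the tensor coalgebra by $\bm M$, and the projection onto one tensor factor by $\pi_1$. A cohomomorphism $\bm F$ is fixed by $\pi_1\bm F$, and it defines the field redefinition $\Psi\mapsto\pi_1\bm F\frac1{1-\Psi}$.

We use the string fields $K,B,c$, of ghost numbers $0,-1,1$ \cite{Schnabl,Okawa,ES}:
\begin{align}
QB=K\,,\quad Qc=cKc\,,\quad \{B,c\}=1\,,\quad B^2=c^2=[K,B]=0\,.
\end{align}
The wedge state $\Omega^s=e^{-sK}$ is a strip of width $s$. A trace of wedge states with insertions is a correlator on a semi-infinite cylinder, that is, on a disk whose circumference $L$ is the total width. We define $\Tr$ as $2\pi^2$ times this correlator. With matter insertions $\mathcal O$ anywhere on the boundary,
\begin{align}
\Tr\big[c\,\Omega^s\,cKc\,\Omega^{L-s}\,\mathcal O\big]=-2L^2\sin^2\frac{\pi s}{L}\;\langle\mathcal O\rangle_L\,,\qquad \langle1\rangle_L=Z_0\,.\label{ghost}
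\end{align}
The tachyon vacuum then has $S=-Z_0$.

Let us specify the fields that we allow. Given a local boundary operator $O$ and $\epsilon>0$, put
\begin{align}
\Psi=\Omega^{\epsilon/2}\,O\,\Omega^{\epsilon/2}\,.\label{local}
\end{align}
For $\epsilon=1$ these are the Fock space states. We call a field \emph{regular} if it is a multiple of $c$ plus a finite sum of products of $K$, $B$, $c$, wedge states and states \eqref{local}, where each product contains at least one state \eqref{local}.

In a trace that contains a state \eqref{local}, operators with singular products never meet. Such a trace is smooth in the widths and grows at most polynomially with them. The other traces that we need contain only $K,B,c$ and are homogeneous of non-negative degree in the widths.

Until section \ref{sec:finite}, $\Psi$ is regular and all expressions are power series in $\Psi$. Every coefficient is then a convergent integral, and the algebraic rules above apply without contact terms.

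\section{BSFT in the star algebra}\label{sec:BSFT}

\subsection{Deformed wedge states}

For $\Psi$ of ghost number one, let $Q_\Psi$ be $Q$ plus the graded commutator with $\Psi$, and define
\begin{align}
\E:=Q\Psi+\Psi^2\,,\qquad K_\Psi:=Q_\Psi B=K+\{B,\Psi\}\,.
\end{align}
Since $B^2=0$, the field $K_\Psi$ commutes with $B$. So do
\begin{align}
\Omega_\Psi^s:=e^{-sK_\Psi}\,,\qquad
G:=\frac1{z+K_\Psi}=\int_0^\infty\dd s\,e^{-zs}\,\Omega^s_\Psi\qquad(z>0)\,.
\end{align}
Here the exponential is defined by its Dyson series in $\{B,\Psi\}$. Such deformed wedge states appear in \cite{KOS,BMT,Maccaferri}, and closely related deformed strips appear in \cite{KOZ}.

For the field \eqref{local}, the anticommutator with $B$ closes the antighost contour around $O$. Hence
\begin{align}
\{B,\Psi\}=\Omega^{\epsilon/2}\,V\,\Omega^{\epsilon/2}\,,\qquad V=b_{-1}O\,.
\end{align}
At $\epsilon=0$, the Dyson series of $\Omega_\Psi^s$ is therefore a strip with the boundary interaction $\exp(-\int_0^sV)$.

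\subsection{The BSFT action}

On a disk of circumference $2\pi$, BSFT is defined by \cite{Witten92a,Witten92b}
\begin{align}
\delta S_{\rm BSFT}=\frac12\oint\dd\theta\oint\dd\theta'\,\Big\langle\delta O(\theta)\,\{Q,O\}(\theta')\,e^{-\oint V}\Big\rangle\,,\qquad V=b_{-1}O\,.\label{Witten}
\end{align}
One integral is trivial by rotation invariance. The two insertions divide the boundary into two deformed strips. This leads to
\begin{align}
\omega_t(A,A')&:=\Tr[A\,\W A']\,,\qquad \W A:=\frac1t\int_0^t\dd s\,\Omega_\Psi^s\,A\,\Omega_\Psi^{t-s}\,,\label{omega}\\
\delta S_t&=\omega_t(\delta\Psi,\E)\,,\qquad S_t[0]=Z_0\,.\label{St}
\end{align}
We define $S_t$ by integrating \eqref{St} along the ray from $0$ to $\Psi$. Section \ref{sec:redef} shows that it then satisfies \eqref{St} for every variation.

Take $t=2\pi$ and $\epsilon=0$, and drop the product $\Psi^2$ of two coincident operators. Then \eqref{St} is \eqref{Witten} term by term, including the normalization, since $2\pi^2/t^2=1/2$.

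For general $O$, the expression \eqref{Witten} has contact divergences. It needs a cutoff, and $\{Q,O\}$ needs a non-linear correction \cite{LiWitten,Shat93a,Shat93b}. Keeping $\epsilon>0$ supplies both. Every insertion carries its own strip of width $\epsilon$, and $\Psi^2$ is the point-split contact term. This is the cutoff that we use. The operator $O$ may include $\epsilon$-dependent counterterms, since our identities hold for each $\epsilon$ separately. In section \ref{sec:finite} we remove the cutoff for a class of interactions that need no counterterms.

\section{BSFT action from a cohomomorphism}\label{sec:main}

\subsection{Cohomomorphism $\bm F_z$}

Introduce the superpositions of wedge states
\begin{align}
f:=\sqrt{\frac z{z+K}}\,,\qquad H:=\frac B{z+K}\,,\qquad QH=1-f^2\,,
\end{align}
and define $\bm F_z$ by
\begin{align}
\pi_1\bm F_z(A_1\otimes\cdots\otimes A_n):=(-1)^{n-1}f\,A_1HA_2H\cdots HA_n\,f\,.\label{Fz}
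\end{align}
It satisfies $\bm M\bm F_z=\bm F_z\bm M$. To see this, apply $Q$ to \eqref{Fz}. The terms in which $Q$ acts on an $A_k$ give the $M_1$ part of $\pi_1\bm F_z\bm M$. When $Q$ acts on the $k$-th $H$, it gives
\begin{align}
(-1)^{n+\deg A_1+\cdots+\deg A_k}\,f\,A_1H\cdots A_k\,(1-f^2)\,A_{k+1}\cdots HA_n\,f\,.
\end{align}
The term with $1$ is the contribution of $M_2(A_k,A_{k+1})$ to $\pi_1\bm F_z\bm M$. The term with $f^2$ cancels the corresponding $M_2$ term of $\pi_1\bm M\bm F_z$.

The associated field redefinition is
\begin{align}
\Phi_z=fXf\,,\qquad X:=\Psi U=\bar U\Psi\,,\qquad U:=\frac1{1+H\Psi}\,,\quad\bar U:=\frac1{1+\Psi H}\,.
\end{align}
This is the map that \cite{KM} attributes to Zeze, with the choice of $f$ made in \cite{KOS}. Its inverse is
\begin{align}
\Psi=f^{-1}\,\Phi_z\,(1-B\Phi_z/z)^{-1}f^{-1}\,,\qquad f^{-1}=f\,\frac{z+K}z\,.\label{inverse}
\end{align}

We need two properties of $U$ and $\bar U$. Since $BH=0$,
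\begin{align}
(1+\Psi H)(z+K)(1+H\Psi)=z+K+\Psi B+B\Psi=G^{-1}\,.
\end{align}
Also $(z+K+B\Psi)B=BG^{-1}$, which gives $(1+H\Psi)BG=H$. Therefore
\begin{align}
Uf^2\bar U=zG\,,\qquad UH=H\bar U=BG\,.\label{key}
\end{align}
In particular, $U=1-BG\Psi$ and $X=\Psi-\Psi BG\Psi$.

\subsection{Field redefinition by using $\bm F_z$}\label{sec:redef}

Using $1-XH=\bar U$ and $X^2=\bar U\Psi^2U$, we find
\begin{align}
\delta X&=\bar U\,\delta\Psi\,U\,,\\
QX&=\bar U\,(Q\Psi)\,U+X(1-f^2)X=\bar U\E U-Xf^2X\,.
\end{align}
With $\E':=QX+Xf^2X=\bar U\E U$, this means
\begin{align}
\delta\Phi_z=f\bar U\,\delta\Psi\,Uf\,,\qquad Q\Phi_z+\Phi_z^2=f\E'f\,.\label{eom}
\end{align}
When two such expressions are multiplied inside a trace, the factors between them combine into $zG$ by \eqref{key}. Hence
\begin{align}
\Tr[\delta_1\Phi_z\,\delta_2\Phi_z]&=z^2\Tr[\delta_1\Psi\,G\,\delta_2\Psi\,G]
=z^2\int_0^\infty\dd t\,t\,e^{-zt}\,\omega_t(\delta_1\Psi,\delta_2\Psi)\,,\label{pullomega}\\
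\delta S[\Phi_z]&=z^2\Tr[\delta\Psi\,G\,\E\,G]
=z^2\int_0^\infty\dd t\,t\,e^{-zt}\,\omega_t(\delta\Psi,\E)\,.\label{pullS}
\end{align}
Integrating \eqref{pullS} along the ray from $0$ to $\Psi$ proves \eqref{main1}.

Now vary \eqref{main1} and compare with \eqref{pullS}. At each order in $\Psi$, both integrands are continuous and polynomially bounded in $t$, and their Laplace transforms agree for all $z>0$. They are therefore equal, which proves \eqref{St} for every variation.

The derivation of \eqref{eom} and \eqref{pullomega} uses only that $\Psi$ is Grassmann odd, so it extends to the Batalin--Vilkovisky (BV) field containing all ghost numbers. The constant form $\Tr[\delta_1\Phi\,\delta_2\Phi]$ is closed and invariant under the BV vector field, and $\bm F_z$ commutes with that vector field. By uniqueness of the Laplace transform again, each $\omega_t$ is closed and invariant under the nilpotent vector field $\E$. Our cutoff thus preserves the BV identities on which BSFT is based.

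\subsection{Dependence on the circumference}

To undo the average in \eqref{main1}, we need the derivative of $S_t$ with respect to $t$. We show that it is quadratic in the equation of motion:
\begin{align}
t^2\,\partial_tS_t=-R(t)\,,\qquad R(t):=\int_0^t\dd s\,s\,\Tr\big[\E B\,\Omega_\Psi^s\,\E\,\Omega_\Psi^{t-s}\big]\,.\label{flow}
\end{align}

Put $\eta:=B/(z+K)^2=-\partial_zH$. Then $\partial_zX=X\eta X$ and $\partial_zf^2=Q\eta$. By cyclicity $S[\Phi_z]=S[Xf^2]$, and the equation of motion of $Xf^2$ is $\E'f^2$. Thus
\begin{align}
\partial_zS[\Phi_z]=\Tr\big[X\eta Xf^2\E'f^2\big]+\Tr\big[X(Q\eta)\E'f^2\big]\,.\label{dz}
\end{align}
We rewrite the second term using $\Tr Q(X\eta\E'f^2)=0$ and the Bianchi identity $Q\E'=\E'f^2X-Xf^2\E'$:
\begin{align}
\Tr\big[X(Q\eta)\E'f^2\big]=\Tr\big[(QX)\eta\E'f^2+X\eta\E'f^2Xf^2-X\eta Xf^2\E'f^2\big]\,.
\end{align}
The last term cancels the first term of \eqref{dz}, and the other two combine into $\Tr[\E'\eta\E'f^2]$. From \eqref{key} we have $U\eta\bar U=BG(z+K)^{-1}\bar U=GH\bar U=BG^2$. Therefore
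\begin{align}
\partial_zS[\Phi_z]=z\Tr\big[\E BG^2\E G\big]=z\int_0^\infty\dd t\,e^{-zt}R(t)\,.
\end{align}
On the other hand, differentiating \eqref{main1} and integrating by parts gives
\begin{align}
\partial_zS[\Phi_z]=-z\int_0^\infty\dd t\,e^{-zt}\,t^2\,\partial_tS_t\,.
\end{align}
Comparing the two expressions proves \eqref{flow}.

The weight $z^2t'e^{-zt'}$ has total mass one, and its mass in the region $t'>u$ is $(1+zu)e^{-zu}$. We can therefore average $S_t-S_{t'}=\int_t^{t'}\dd u\,R(u)/u^2$ over $t'$ to obtain
\begin{align}
S_t-Z_0-S[\Phi_z]=\int_0^\infty\!\dd s\int_0^\infty\!\dd s'\,s\,\kappa(s+s')\,\Tr\big[\E B\,\Omega^s_\Psi\,\E\,\Omega_\Psi^{s'}\big]\,,\label{difference}
\end{align}
where, with $\theta$ the step function,
\begin{align}
\kappa(u):=\frac{(1+zu)e^{-zu}-\theta(t-u)}{u^2}\,.
\end{align}
This kernel is bounded and decays exponentially.

\subsection{The action at fixed circumference}\label{sec:fixed}

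We now absorb \eqref{difference} into the field. This can be done in one step, because the cubic action is exactly linear along certain directions. Let $\mathcal N$ be the space of fields of ghost number one of the form $BAB$. For $N\in\mathcal N$ we have $N^2=0$. We also have $\Tr[NQN]=0$, since every term contains two adjacent $B$'s after a cyclic permutation. Hence, for any $\Phi$,
\begin{align}
S[\Phi+N]=S[\Phi]+\Tr\big[N(Q\Phi+\Phi^2)\big]\,.\label{linear}
\end{align}

To use this, we must show that \eqref{difference} depends on one of the two factors $\E$ only through $B\E B$. Write $g=\Omega_\Psi^s$ and $g'=\Omega_\Psi^{s'}$. Insert $1=Bc+cB$ into $\Tr[\E Bg\E g']$, first to the right of $g'$ and then to its left. Since $B$ commutes with $g$ and $g'$, the two choices give
\begin{align}
\Tr[\E Bg\E g']&=\Tr\big[B\E B\,(g'c\,\E g+g\E\,g'c)\big]\nonumber\\
&=\Tr\big[B\E B\,(cg'\,\E g+g\E\,cg')\big]\,.
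\end{align}
Taking their average, we see that \eqref{difference} equals $\Tr[B\E B\,Y]$, where
\begin{align}
Y:=\frac12\int_0^\infty\!\dd s\int_0^\infty\!\dd s'\,s\,\kappa(s+s')\Big(\{c,\Omega_\Psi^{s'}\}\,\E\,\Omega_\Psi^s+\Omega_\Psi^s\,\E\,\{c,\Omega_\Psi^{s'}\}\Big)\,.\label{Y}
\end{align}
Define
\begin{align}
\Delta:=\frac1{z^2}\,(z+K_\Psi)\,BYB\,(z+K_\Psi)\in\mathcal N\,.
\end{align}
Our field redefinition is
\begin{align}
\boxed{\ \Phi(\Psi):=f\,\big(\Psi-\Psi BG\Psi+\Delta\big)\,f\ }\label{Phi}
\end{align}
It is a sum of words in $\Psi$ and $Q\Psi$, so its multilinear expansion defines a cohomomorphism. Reversing the order of all factors leaves it unchanged, so it preserves the reality condition.

Let us prove \eqref{main2}. We have $\Phi=\Phi_z+f\Delta f$ with $f\Delta f\in\mathcal N$. Moreover, $H\Delta=\Delta H=0$ implies $\Delta=\bar U\Delta U$. Using \eqref{linear}, \eqref{eom} and \eqref{key} in turn, we obtain
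\begin{align}
S[\Phi]-S[\Phi_z]&=\Tr\big[\bar U\Delta U\,f^2\,\bar U\E U\,f^2\big]\nonumber\\
&=z^2\Tr[\Delta\,G\E G]=\Tr[BYB\,\E]=\Tr[B\E B\,Y]\,.
\end{align}
The last expression is the right-hand side of \eqref{difference}. Therefore
\begin{align}
Z_0+S[\Phi(\Psi)]=S_t[\Psi]
\end{align}
for every regular $\Psi$ and all $t,z>0$.

If $\E=0$, then $\Delta=0$, and $\Phi$ solves the cubic equation of motion by \eqref{eom}. Conversely, if $\Phi$ solves it, then $\Psi$ is a stationary point of $S_t$. With the conventional trace, our result reads $S=(S_t-Z_0)/2\pi^2$. This extends off shell the normalization found from the three-tachyon amplitude in \cite{GhoshalSen}.

\subsection{Injectivity}

Because $U$ and $\bar U$ do not change when $\Delta$ is added to $\Psi$, we can write $\Phi(\Psi)=\Phi_z(\Psi+\Delta)$. By \eqref{inverse}, the field $\Phi$ determines $\Psi+\Delta$. Two fields with the same image therefore differ by an element of $\mathcal N$.

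It follows that \eqref{Phi} is injective on the configuration space of BSFT, that is, on the fields \eqref{local} at fixed $\epsilon$. Indeed, rescale the cylinder so that $\epsilon=1$. Multiplication by $B$ then acts as a half-string antighost integral, which contains $b_{-2k}$ with a non-zero coefficient for every $k\geq1$ \cite{Schnabl}. Acting on a non-zero state of finite level, the term with $k$ sufficiently large cannot cancel. So no such state lies in $\mathcal N$.

For general regular fields, we can compute the map along $\mathcal N$ exactly. The shift $\Psi\to\Psi+N$ with $N\in\mathcal N$ leaves $K_\Psi$ fixed and changes $\E$ by $Q_\Psi N$. Applying $Q_\Psi$ to $BN=NB=0$ gives
\begin{align}
B\,Q_\Psi N=K_\Psi N\,,\qquad (Q_\Psi N)B=NK_\Psi\,.
\end{align}
Together with $BcN=NcB=N$, this shows that $BYB$ changes by
\begin{align}
&\int\dd s\,\dd s'\,\kappa(s+s')\big(s\,K_\Psi\Omega_\Psi^sN\Omega_\Psi^{s'}+s'\,\Omega_\Psi^sN\Omega_\Psi^{s'}K_\Psi\big)\nonumber\\
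&\quad=-\int_0^1\dd v\int_0^\infty\dd u\,u^2\kappa(u)\,\partial_u\big(\Omega_\Psi^{uv}N\Omega_\Psi^{u(1-v)}\big)=\W N-z^2GNG\,.
\end{align}
In the last step we integrated by parts, using $(u^2\kappa)'=\delta(u-t)-z^2ue^{-zu}$. Hence
\begin{align}
\Phi(\Psi+N)=\Phi(\Psi)+z^{-2}f\,G^{-1}(\W N)\,G^{-1}f\,.
\end{align}
The map is thus injective exactly when $\W$ has no kernel on $\mathcal N$. By \eqref{omega}, this holds whenever the BSFT two-form is non-degenerate.

\subsection{BSFT vs.\ BSFT-like: the form of the action}

The action $S_t$ can be integrated in closed form. We follow Witten's idea of using the constant tachyon \cite{Witten92b}; a closed form in terms of boundary states was given in \cite{IT}. Under $\Psi\to\Psi+ac$ we have $K_\Psi\to K_\Psi+a$ and $\E\to\E+aQ_\Psi c$. Then \eqref{St} gives
\begin{align}
\partial_aS_t[\Psi+ac]&=e^{-at}\,\omega_t(c,\E+aQ_\Psi c)\,,\\
\delta S_t[\Psi+ac]&=e^{-at}\,\omega_t(\delta\Psi,\E+aQ_\Psi c)\,,
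\end{align}
where $\omega_t$ is evaluated at $\Psi$. The first line shows that $S_t[\Psi+ac]$ has a limit as $a\to\infty$, and the second that the limit is independent of $\Psi$. At $\Psi=0$, \eqref{ghost} gives $\omega_t(c,cKc)=-t^2Z_0$, so the limit is zero. Integrating the first line over $a$, we conclude that
\begin{align}
Z_0+S[\Phi(\Psi)]=-\frac1{t^2}\,\omega_t(c,Q_\Psi c)-\frac1t\,\omega_t(c,\E)\,.\label{closed}
\end{align}

Like the BSFT-like action of \cite{TY}, this is a partition-function term plus a term that vanishes on shell. There are two differences. In \cite{TY}, the role of the beta function is played by the projection of the field away from the $Q$-cohomology, which vanishes for every marginal operator, whether or not it is exactly marginal. In \eqref{closed}, that role is played by the full non-linear equation of motion $\E$. Moreover, for the interactions considered next, the two terms of \eqref{closed} are separately equal to the two terms of the Witten--Shatashvili formula.

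\subsection{Finite couplings}\label{sec:finite}

Let the brane wrap a torus, and take $O=cV$ in \eqref{local}, with
\begin{align}
V=\sum_k\lambda_kV_k\,,\qquad V_k={:}e^{ik\cdot X}{:}\,,\qquad h_k=\alpha'k^2\leq h<\frac12\,.
\end{align}
The sum runs over finitely many momenta along the torus. In this subsection, $X$ inside a vertex operator denotes the embedding coordinate. This class includes the cosine interaction considered in \cite{BMT,EM}. Define
\begin{align}
Z:=\Big\langle e^{-\int_0^tV}\Big\rangle_t\,,\qquad\beta^k:=(1-h_k)\lambda_k\,,\qquad|\lambda|:=\sum_k|\lambda_k|\,,
\end{align}
and
\begin{align}
\rho(z):=\int_0^\infty\dd\sigma\,e^{-z\sigma/2}\max(1,\sigma^{-2h})\,.
\end{align}
Since $\rho(z)\to0$ as $z\to\infty$, we can choose $z$ so that
\begin{align}
\pi^h|\lambda|\,\rho(z)<1\,,\label{zcond}
\end{align}
however large the couplings are. We show that under this condition the limit $\epsilon\to0$ exists, the series for $\Phi$ converges absolutely against every Fock state, the series for $S[\Phi]$ converges absolutely, and
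\begin{align}
Z_0+S[\Phi]=Z-\sum_k\beta^k\frac{\partial Z}{\partial\lambda_k}\,.\label{WS}
\end{align}

We first bound the matter correlators. Place $n$ operators $V_{k_j}$ on a circle of length $L$ in the plane, with successive gaps $\ell_1,\dots,\ell_n$ and chord distances $d_{ij}$. Their correlator vanishes unless $\sum_jk_j=0$, and then equals $Z_0\prod_{i<j}d_{ij}^{\,2\alpha'k_i\cdot k_j}$.

We use Onsager's electrostatic argument \cite{Onsager}. Spread the charge $k_j$ uniformly on a circle of radius $r_j=\min(\ell_{j-1},\ell_j)/\pi$ around the $j$-th point. A chord is at least $2/\pi$ times the shorter arc, so these circles do not overlap. A neutral charge distribution has non-negative logarithmic energy, which gives
\begin{align}
\prod_{i<j}d_{ij}^{\,2\alpha'k_i\cdot k_j}\leq\prod_jr_j^{-h_{k_j}}\leq\pi^{nh}\prod_j\max(1,\ell_j^{-2h})\,.\label{Onsager}
\end{align}

Next we bound the ghost correlators. Between two $B$'s, a product of $m$ ghost fields can be replaced by at most $m$ products of $m-1$ ghost fields, at the cost of one $B$. Since the total ghost number is three, any of our traces reduces in this way to a bounded number of traces with at most one $B$. These are bounded by a fixed polynomial in $L$, independently of $n$.

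The equation of motion is
\begin{align}
\E=\Omega^{\epsilon/2}\Big(\sum_k\beta^k\,c\partial c\,V_k+cV\,\Omega^\epsilon\,cV\Big)\Omega^{\epsilon/2}\,.
\end{align}
In the second term, the two ghosts give a factor $O(\epsilon)$, while their gap contributes $\epsilon^{-2h}$ to \eqref{Onsager}. This term is therefore suppressed by $\epsilon^{1-2h}$ wherever it occurs.

The terms of $S[\Phi]$ that are non-linear in $\Delta$ vanish identically for every $\epsilon$, so
\begin{align}
S[\Phi]=\frac12\Tr\big[\Phi_z\,f\E'f\big]-\frac16\Tr\Phi_z^3+\Tr\big[\Delta f^2\E'f^2\big]\,.
\end{align}
Expand this in $\lambda$, cancelling each explicit $z+K$ in $\Delta$ against the adjacent $f^2$. At order $n$, the number of words is polynomial in $n$. In each word, every gap between matter operators contains one integrated width $\sigma_j$, apart from the suppressed gaps just discussed. The weight of these widths, multiplied by the ghost correlator, is at most a polynomial in $n$ times $e^{-z\sum_j\sigma_j/2}$. By \eqref{Onsager}, the order-$n$ term is bounded by
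\begin{align}
p(n)\,\big(\pi^h|\lambda|\,\rho(z)\big)^n\,,\label{bound}
\end{align}
where the polynomial $p$ does not depend on $\epsilon\leq1$. Dominated convergence and \eqref{zcond} give both the limit and the absolute convergence.

The same bound holds for the overlap of $\Phi$ with a Fock state, whose insertion lies at distance at least $1/2$ from all the others. Its momentum changes \eqref{Onsager} by a constant factor. Its oscillators produce only powers of $n$. So do the explicit $K$'s at the edges of $\Delta$, which differentiate the two gaps next to it.

On the right-hand side of \eqref{closed}, the widths add up to $t$. The relevant integral is
\begin{align}
\int\prod_{j=1}^n\frac{\dd\sigma_j}{\sigma_j^{2h}}\;\delta\Big(t-\sum_j\sigma_j\Big)=\frac{\Gamma(1-2h)^n}{\Gamma\big(n(1-2h)\big)}\,t^{\,n(1-2h)-1}\,.
\end{align}
The limit $\epsilon\to0$ therefore exists and is entire in $\lambda$. In this limit $\{\Psi,c\}$ drops out, so $Q_\Psi c$ becomes $cKc$. Averaging \eqref{ghost} over $s$, we find
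\begin{align}
\omega_t(c,Q_\Psi c)\to-t^2Z\,,\qquad
\omega_t(c,\E)\to-t^2\sum_k\beta^k\big\langle V_k\,e^{-\int_0^tV}\big\rangle_t=t\sum_k\beta^k\frac{\partial Z}{\partial\lambda_k}\,.
\end{align}
Substitution into \eqref{closed} proves \eqref{WS}.

\subsection{The constant tachyon}

For $\Psi=ac$ with $a\geq0$, we have $K_\Psi=K+a$ and $\E=a\,cKc$. All series can be summed for any $z>0$, and our two identities become
\begin{align}
Z_0+S[\Phi_z]=Z_0\,\frac{z^2(z+3a)}{(z+a)^3}\,,\qquad Z_0+S[\Phi]=Z_0\,(1+at)\,e^{-at}\,.\label{potential}
\end{align}
The second is the tachyon potential of \cite{GS,KMM}, now obtained as a value of the cubic action.

The first can be checked directly. Set $z=Z_0=1$ and $r=1/(1+K)$, so that $X=ac-a^2cBrc+O(a^3)$. For widths with $L=x+y+w$, the standard ghost correlators are
\begin{align}
C:=\Tr[c\Omega^xc\Omega^yc\Omega^w]&=\frac{2L^3}\pi\sin\frac{\pi x}L\sin\frac{\pi y}L\sin\frac{\pi w}L\,,\\
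\Tr[cB\Omega^xc\Omega^ycKc\Omega^w]&=\frac CL-2L\Big(y\sin^2\frac{\pi w}L+w\sin^2\frac{\pi y}L\Big)\,.
\end{align}
Integrating these and \eqref{ghost} with the weight $e^{-L}$ gives
\begin{align}
\frac12\Tr[cr\,cKc\,r]=-3\,,\quad\frac13\Tr[(cr)^3]=\frac{30}{\pi^2}\,,\quad\Tr[cBr\,cr\,cKc\,r]=\frac{30}{\pi^2}-8\,.
\end{align}
The coefficient of $a^3$ in $S[\Phi_z]$ is the second quantity minus the third. The terms with $\pi^{-2}$ cancel, leaving $S[\Phi_z]=-3a^2+8a^3+O(a^4)$, in agreement with \eqref{potential}.

Finally, consider $a\to\infty$ with $\Phi$ paired against a Fock state. We have
\begin{align}
X=a\,cB\,\frac{z+K}{z+a+K}\,c\;\longrightarrow\;cB(z+K)c\,.
\end{align}
In \eqref{Y}, the widths are of order $1/a$, and the three ghost fields give a factor $O(s'^2)$. Hence $Y=O(a^{-4})$ and $\Delta=O(a^{-2})$. For $z=1$, the field $\Phi$ therefore tends to the real form of the Erler--Schnabl solution \cite{ES}. The image of the half-line $a\geq0$ joins the perturbative vacuum to the tachyon vacuum.

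\section{Conclusion}\label{sec:conclusion}

We have given a closed-form cohomomorphism under which the cubic action becomes the BSFT action off shell. It is built in two steps. The automorphism $\bm F_z$ carries the cubic action and symplectic form to those of BSFT averaged over the circumference. A shift along directions in which the cubic action is linear then fixes the circumference. For tachyon profiles of weight below $1/2$, the equality holds without a cutoff and at arbitrarily large couplings.

The result has three limits. First, it is classical and uses the associative vertex, whereas the BSFT-like action of \cite{TY} exists for any cyclic $A_\infty$ algebra. Second, at fixed circumference we have embedded BSFT into the cubic theory with equal action. We have not shown that this map is onto, which would require inverting $\W$, and we have matched the full BV structure only for the averaged theory. Third, for operators that require renormalization, the equality holds at every value of the cutoff, but we have not constructed the counterterms needed to remove it.

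These points are natural subjects for further work. It would also be interesting to find the analogue of \eqref{key} for the open superstring, where the BSFT action is expected to be the partition function alone.

\end{document}
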